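\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ks}{K^{\rm s}}
\newcommand{\fb}{\overline{\mathbb F}_{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\krn}{Ker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sha}{Sha}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

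\begin{document}

\title[The Leopoldt defect over function fields]{The Leopoldt defect of commutative algebraic groups over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global field of characteristic $p>0$, let $v$ be a place of $K$ and let $G$ be a commutative algebraic $K$-group. We determine the $p$-adic linear relations that the points of $G(K)$ acquire in $G(K_v)$. They are independent of $v$ and are cut out by a central idempotent in the $p$-adic endomorphism algebra of the largest abelian subvariety of $G$. For abelian varieties without isotrivial factors, the analogue of Leopoldt's conjecture holds up to dimension three and fails in dimension four, and we obtain a sharp bound for its defect. As an application, we compute the obstruction to prescribing a $p$-primary torsor under an abelian variety at all places but one.
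\end{abstract}

\maketitle

\section*{0. Introduction}

In \cite{kis}, Kisilevsky proved a strong form of Leopoldt's conjecture for a global field $K$ of characteristic $p>0$: multiplicatively independent elements of $K^{\times}$ stay independent over $\Z_p$ in any single completion $K_v$. The same question makes sense for every commutative algebraic $K$-group $G$. For an abelian group $M$, set $M^{\wedge}=\varprojlim M/p^{n}M$ and $M_{\Q}=M\otimes\Q$, and write $M\{p\}$ for the $p$-primary torsion subgroup. The inclusion $G(K)\subset G(K_v)$ induces a linear map
\[
\lambda_{G,v}\colon G(K)\otimes\Q_p\longrightarrow (G(K_v)^{\wedge})_{\Q},
\]
and the Leopoldt problem for $G$ is to find its kernel. The dimension of the kernel is the {\it Leopoldt defect}. For an abelian variety $A$, the defect is the difference between the rank of $A(K)$ and the dimension, as a $p$-adic Lie group, of the closure of $A(K)$ in $A(K_v)$. The corresponding problem over number fields is open (see \cite{wal}), and our methods do not apply to it.

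Over $K$, the answer has been known for abelian varieties $A$ such that $A(\ks)\{p\}$ is finite, where $\ks$ is a separable closure of $K$. In that case the defect is zero, by an argument of Voloch \cite{vol} and Poonen--Voloch \cite[Lemma 5.1]{pv}. R\"ossler \cite{ros20} and D'Addezio \cite{dad} have given sufficient conditions for this finiteness. However, Helm \cite{helm} showed that it can fail even if $A$ has no isotrivial factor.\footnote{We say that $A$ has an {\it isotrivial factor} if $A_{\overline K}$ contains a nonzero abelian subvariety that is isogenous to one defined over $\fb$.} Without the finiteness hypothesis, R\"ossler's proof \cite{ros13} of a conjecture of Benoist, Bouscaren and Pillay on infinitely $p$-divisible points deals with one rational point at a time, but not with $p$-adic combinations of several points. In this paper we solve the Leopoldt problem for all $G$ and $v$.

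To describe the solution, let $A$ be an abelian $K$-variety. The semisimple algebra $\End(A)\otimes\Q_p$ acts, up to isogeny, on the identity component of the $p$-divisible $K$-group $A[p^{\infty}]$. The kernel of this action is generated by a central idempotent $e_A$, which we call the {\it \'etale idempotent} of $A$. We write $s(A)$ for the $\Z_p$-corank of $A(\ks)\{p\}$.

\begin{theorem}\label{main}
Let $G$ be a commutative algebraic $K$-group and let $B$ be its largest abelian subvariety. Then, for every place $v$ of $K$,
\[
\krn\lambda_{G,v}=e_B\,(B(K)\otimes\Q_p).
\]
In particular, the Leopoldt defect $\delta(G)$ is finite and independent of $v$. If $B$ is isogenous to a product of simple abelian $K$-varieties $B_1,\dots,B_m$, then
\begin{equation}\label{formula}
\delta(G)=\sum_{i=1}^{m}\frac{s(B_i)}{2\dim B_i}\,\rk B_i(K).
\end{equation}
\end{theorem}

The group $G$ may be disconnected or non-smooth, and no condition is imposed on its reduction at $v$. Our second result says when the defect can be nonzero and how large it can be.

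\begin{theorem}\label{main2}
Let $A$ be a simple abelian $K$-variety of dimension $g$ without isotrivial factors.
\begin{enumerate}
\item[(i)] If $g\leq 3$, then $s(A)=\delta(A)=0$.
\item[(ii)] If $g\geq 4$, then $\delta(A)\leq\big(\frac12-\frac1g\big)\rk A(K)$.
\end{enumerate}
For every prime $p$ and every even $g\geq 4$, there exist $K$ and $A$ as above such that $\rk A(K)>0$ and equality holds in {\rm(ii)}.
\end{theorem}

Example \ref{exa} exhibits an explicit relation on the Jacobian of a curve of genus $4$ over a rational function field.

The proof of Theorem \ref{main} also applies to Selmer groups. By duality, it yields the following theorem of Grunwald--Wang type, in which the Tate--Shafarevich group is not assumed to be finite.

\begin{theorem}\label{main3}
Let $A$ be an abelian $K$-variety with dual $A^{\vee}$ and let $\tau(A)$ be the dimension of $e_{A^{\vee}}(T_p\Sha(A^{\vee}))_{\Q}$. For every place $v$, the cokernel of the localization map
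\[
H^{1}(K,A)\{p\}\longrightarrow\bigoplus_{w\neq v}H^{1}(K_w,A)\{p\}
\]
is isomorphic to $(\Q_p/\Z_p)^{\delta(A)+\tau(A)}$. In particular, this map is surjective if $\dim A\leq3$ and $A$ has no isotrivial factor.
\end{theorem}

We now outline the proof of Theorem \ref{main}. As in \cite{kis,vol,pv}, we use the separability of $K_v/K$ to show that local relations are controlled by the separable $p$-primary torsion. For abelian varieties, this torsion is cut out by $e_A$. We deduce this from theorems of de Jong and D'Addezio, following the method of the finiteness criteria in \cite{dad}. Idempotents of $\End(A)\otimes\Q_p$ were used in a similar way by Ambrosi \cite{amb} to study points over the perfect closure of $K$. Two further steps are needed. We show that the \'etale idempotent kills the local points at every place (Proposition \ref{local}). We also show, by means of the dual $1$-motive, that a semiabelian variety with infinite separable $p$-primary torsion contains a nonzero abelian subvariety (Proposition \ref{semi}). The varieties that attain the bound in Theorem \ref{main2} come from unitary Shimura curves, as does Helm's example.

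\section{Preliminaries}

Throughout, $K$ is a global field of characteristic $p>0$. Cohomology is fppf cohomology. Homomorphisms and subvarieties are defined over $K$ unless otherwise stated. If $X$ is a $p$-divisible $K$-group, $X^{0}$ denotes its identity component and $X^{\text{\rm \'et}}=X/X^{0}$.

We will use the following known results.

\begin{theorem}\label{known}
Let $A$ be an abelian $K$-variety.
\begin{enumerate}
\item[(i)] The map $\End(A)\otimes\Z_p\to\End(A[p^{\infty}])$ is bijective.
\item[(ii)] The rational Tate module of $A[p^{\infty}]^{\text{\rm \'et}}$ is a semisimple representation of $\Gal(\ks/K)$.
\item[(iii)] Let $A'$ be an abelian variety over an algebraically closed field of characteristic $p$. If $\End(A')_{\Q}$ contains a field of degree $2\dim A'$, then $A'$ is isogenous to an abelian variety defined over $\fb$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertion (i) is \cite[Theorem 2.6]{dj}. For (ii), spread $A$ out to an abelian scheme with constant slopes over a smooth curve and apply \cite[Theorem 1.1.2]{dad}. Assertion (iii) is due to Grothendieck; see \cite{oort}.
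\end{proof}

\begin{lemma}\label{sep}
Let $M$ be a finite commutative $K$-group scheme. A class in $H^{1}(K,M)$ that vanishes over $K_v$ also vanishes over $\ks$.
\end{lemma}
\begin{proof}
Since $[K:K^{p}]=p$, every finite inseparable extension of $K$ contains $K^{1/p}$. A uniformizer at $v$ has no $p$-th root in $K_v$. Hence every element of $K_v$ that is algebraic over $K$ is separable over $K$. An $M$-torsor is a finite $K$-scheme, so it has a $\ks$-point if it has a $K_v$-point.
\end{proof}

\begin{lemma}\label{free}
If $G$ is a semiabelian $K$-variety, then $G(K)\otimes\Z_p\to G(K)^{\wedge}$ is injective.
\end{lemma}
\begin{proof}
It suffices to show that $G(K)$ is the direct sum of a finite group and a free abelian group. This property passes to subgroups and to overgroups of finite index. It holds for the multiplicative group of a global function field, as the divisor map shows, and therefore for $T(K)$, where $T$ is the maximal torus of $G$. By the Mordell--Weil theorem, $G(K)$ has a subgroup of finite index isomorphic to $T(K)\times\Z^{r}$ for some $r$.
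\end{proof}

For a semiabelian $K$-variety $G$, set
\[
H(G)=\varprojlim H^{1}(K,G[p^{n}]),\quad
N(G)=\krn\big[H(G)\to\varprojlim H^{1}(\ks,G[p^{n}])\big].
\]
By Lemma \ref{free} and the Kummer sequence, we may regard $G(K)\otimes\Z_p$ as a submodule of $H(G)$. An element of this submodule lies in $N(G)$ if, and only if, its image in $G(\ks)^{\wedge}$ is zero. The inflation--restriction sequence gives a functorial identification
\begin{equation}\label{infl}
N(G)=\varprojlim H^{1}\big(\Gal(\ks/K),\,G(\ks)[p^{n}]\big).
\end{equation}
Finally, the maximal divisible subgroup of $G(\ks)\{p\}$ is Galois-stable and of finite index. It is the group of $\ks$-points of an \'etale $p$-divisible subgroup $W_G\subset G[p^{\infty}]$.

\section{The \'etale idempotent}

In this section, $A$ is an abelian $K$-variety of dimension $g$. We set $X=A[p^{\infty}]$ and $R=\End(A)\otimes\Z_p=\End(X)$.

\begin{definition}
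Let $I_A$ be the kernel of the restriction map $R\to\End(X^{0})$. The {\it \'etale idempotent} $e_A$ is the central idempotent of the semisimple algebra $R_{\Q}$ that generates the two-sided ideal $(I_A)_{\Q}$.
\end{definition}

The formation of $e_A$ is compatible with products and isogenies.

\begin{lemma}\label{retr}
Let $W\subset X$ be an \'etale $p$-divisible subgroup. Then there exist an integer $m\geq0$ and a homomorphism $r\colon X\to W$ such that $r|_W=p^{m}$. The composition $X\to W\subset X$ belongs to $I_A$.
\end{lemma}
\begin{proof}
Since $W\cap X^{0}=0$, the group $W$ embeds in $X^{\text{\rm \'et}}$. By Theorem \ref{known}(ii), the rational Tate module of $X^{\text{\rm \'et}}$ has a Galois-equivariant projection onto that of $W$. For large $m$, the product of this projection and $p^{m}$ is integral, and so defines a homomorphism $X^{\text{\rm \'et}}\to W$. Let $r$ be its composition with $X\to X^{\text{\rm \'et}}$. The resulting endomorphism of $X$ kills $X^{0}$, and it lies in $R$ by Theorem \ref{known}(i).
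\end{proof}

\begin{proposition}\label{global}
For all large integers $a$, the element $p^{a}(1-e_A)$ of $R$ annihilates $A(\ks)\{p\}$ and $N(A)$.
\end{proposition}
\begin{proof}
Choose $b$ such that $f=p^{b}(1-e_A)\in R$. Then $fI_A=0$. By Lemma \ref{retr} applied to $W_A$, some multiple $p^{m}f$ kills $W_A$. Since $W_A(\ks)$ has finite index in $A(\ks)\{p\}$, a further $p$-power multiple kills $A(\ks)\{p\}$. By \eqref{infl}, it also kills $N(A)$.
\end{proof}

Let $v$ be a place of $K$, let $\cO_v$ be the ring of integers of $K_v$, with maximal ideal $\mathfrak m_v$, and let $\mathcal A$ be the N\'eron model of $A$ over $\cO_v$. The group $A(K_v)=\mathcal A(\cO_v)$ is profinite, and $A(K_v)^{\wedge}$ is identified with its pro-$p$ Sylow subgroup. For $i\geq1$, set
\[
U^{i}=\krn[\mathcal A(\cO_v)\to\mathcal A(\cO_v/\mathfrak m_v^{i})].
\]
These are $R$-submodules of finite index of $A(K_v)^{\wedge}$, and their intersection is zero.

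\begin{proposition}\label{local}
We have $I_AU^{1}=0$. Consequently, $e_A$ annihilates $(A(K_v)^{\wedge})_{\Q}$.
\end{proposition}
\begin{proof}
Let $\varphi\in I_A$ and choose $\varphi_n\in\End(A)$ such that $\varphi_n\equiv\varphi \pmod{p^{n}R}$. The kernel of the relative Frobenius morphism $F^{n}\colon A\to A^{(p^{n})}$ is contained in $X^{0}[p^{n}]$. On the latter group we have $\varphi_n=\varphi=0$.

Now choose formal parameters $x_1,\dots,x_g$ for $\mathcal A$ along the zero section. They identify $U^{i}$ with the set of $g$-tuples of elements of $\mathfrak m_v^{i}$. The extension of $\varphi_n$ to $\mathcal A$ is given by $g$ power series in $\cO_v[[x_1,\dots,x_g]]$. Since $\varphi_n$ kills $\krn F^{n}$ over $K_v$, every monomial that occurs in these series is divisible by $x_j^{p^{n}}$ for some $j$. Hence $\varphi_n(U^{1})\subset U^{p^{n}}$. For $y\in U^{1}$ we obtain $\varphi(y)=\lim\varphi_n(y)=0$.
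\end{proof}

\section{Separable torsion on semiabelian varieties}

\begin{proposition}\label{semi}
Let $G$ be a semiabelian $K$-variety that contains no nonzero abelian subvariety. Then $G(\ks)\{p\}$ is finite.
\end{proposition}
\begin{proof}
Write $G$ as an extension
\[
0\to T\to G\xrightarrow{\pi}A\to0,
\]
where $T$ is a torus and $A$ is an abelian variety. If $K'/K$ is a finite Galois extension, the largest abelian subvariety of $G_{K'}$ descends to $K$ and is therefore zero. Thus we may assume that $T$ is split. Let $\Lambda$ be its character group and let $[\Lambda\xrightarrow{u}A^{\vee}]$ be the $1$-motive dual to $G$. In other words, $u(\chi)\in A^{\vee}(K)=\Ext^{1}(A,\G_m)$ is the class of the pushout $G_{\chi}$ of $G$ along $\chi\in\Lambda$. Consider the homomorphism of finitely generated abelian groups
\[
\theta\colon\End(A)\to\Hom(\Lambda,A^{\vee}(K)),\qquad\psi\mapsto\psi^{\vee}\circ u.
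\]
If $\theta(\psi)=0$, then the pullback of the extension $G$ along $\psi$ splits, so $\psi$ lifts to a homomorphism $A\to G$. The image of the lift is an abelian subvariety of $G$, whence $\psi=0$. Thus $\theta$ is injective. By flatness, so is $\theta\otimes\Z_p$.

Suppose that $G(\ks)\{p\}$ is infinite, i.e., that $W_G\neq0$. Since $T[p^{\infty}]$ is connected, $\pi$ embeds $W_G$ in $A[p^{\infty}]$. Lemma \ref{retr} provides a homomorphism
\[
r\colon A[p^{\infty}]\to W_G\subset G[p^{\infty}]
\]
such that $\varphi=\pi\circ r$ is a nonzero element of $\End(A)\otimes\Z_p$. Choose $\varphi_n\in\End(A)$ congruent to $\varphi$ modulo $p^{n}$. The restriction of $\varphi_n$ to $A[p^{n}]$ lifts to $G$ by means of $r$. Hence, for every $\chi$, the extension $\varphi_n^{*}G_{\chi}$ splits over $A[p^{n}]$. The exact sequence
\[
\Ext^{1}(A,\G_m)\xrightarrow{p^{n}}\Ext^{1}(A,\G_m)\to\Ext^{1}(A[p^{n}],\G_m)
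\]
now shows that $\varphi_n^{\vee}(u(\chi))\in p^{n}A^{\vee}(K)$. Since this holds for all $n$ and $\chi$, we have $(\theta\otimes\Z_p)(\varphi)=0$, a contradiction.
\end{proof}

\section{The Leopoldt kernel}

The following statement contains the first assertion of Theorem \ref{main}.

\begin{theorem}\label{kernel}
Let $G$ be a commutative algebraic $K$-group with largest abelian subvariety $B$, and let $x\in G(K)\otimes\Q_p$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\lambda_{G,v}(x)=0$ for every place $v$;
\item[(ii)] $\lambda_{G,v}(x)=0$ for some place $v$;
\item[(iii)] the image of $x$ in $(G(\ks)^{\wedge})_{\Q}$ is zero;
\item[(iv)] $x\in e_B(B(K)\otimes\Q_p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G_{\rm sab}$ be the largest semiabelian subvariety of $G$. Since $K$ has positive characteristic, $G/G_{\rm sab}$ is affine and contains no nonzero torus \cite[\S5.6]{bri}. It is therefore killed by an integer $m>0$, and multiplication by $m$ on $G$ factors through $G_{\rm sab}$. It follows that the inclusion $G_{\rm sab}\subset G$ induces isomorphisms on all the vector spaces in the statement. Since $B\subset G_{\rm sab}$, we may assume that $G$ is semiabelian.

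Proposition \ref{local} applied to $B$ shows that (iv) implies (i), and (i) clearly implies (ii). If (ii) holds, we may multiply $x$ by a power of $p$ and assume that $x$ lies in $G(K)\otimes\Z_p$ and maps to zero in $G(K_v)^{\wedge}$. By Lemma \ref{sep} applied to the groups $G[p^{n}]$, we have $x\in N(G)$. This gives (iii).

Assume (iii). As before, we may suppose that $x\in (G(K)\otimes\Z_p)\cap N(G)$. The quotient $G'=G/B$ has no nonzero abelian subvariety, because the inverse image in $G$ of an abelian subvariety is again an abelian variety. By Proposition \ref{semi}, some power $p^{c}$ kills $G'(\ks)\{p\}$, and hence also $N(G')$ by \eqref{infl}. Thus $y=p^{c}x$ maps to zero in $G'(K)\otimes\Z_p$, that is, $y\in B(K)\otimes\Z_p$. Now consider the exact sequences
\[
G'(\ks)[p^{n}]\to H^{1}(\ks,B[p^{n}])\to H^{1}(\ks,G[p^{n}]).
\]
The class of $y$ in the middle group maps to zero on the right, so it is killed by $p^{c}$. Hence $p^{c}y\in N(B)$. By Proposition \ref{global}, $(1-e_B)y=0$ in $B(K)\otimes\Q_p$, which proves (iv).
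\end{proof}

\section{The size of the defect}

We first recall a standard computation. Let $A$ be an abelian variety of dimension $g$ over a field of characteristic $p$, with an action of the ring of integers $\cO_E$ of a number field $E$. Then $n=2g/[E:\Q]$ is an integer and $\deg\alpha=|N_{E/\Q}(\alpha)|^{n}$ for all nonzero $\alpha\in\cO_E$ \cite[\S19]{mum}. We have $A[p^{\infty}]=\prod_{\fp\mid p}A[\fp^{\infty}]$. Taking for $\alpha$ a generator of a power of $\fp$, we find
\begin{equation}\label{height}
\operatorname{height}A[\fp^{\infty}]=n\,[E_{\fp}:\Q_p].
\end{equation}

The center of the endomorphism algebra of a simple abelian variety is a totally real field or a CM field. Every Rosati involution $\alpha\mapsto\alpha^{*}$ acts on it as complex conjugation \cite[\S21]{mum}.

\begin{lemma}\label{num}
Let $A$ be a simple abelian $K$-variety of dimension $g$, let $Z$ be the center of $\End(A)_{\Q}$ and set $n=2g/[Z:\Q]$ and $e=e_A\in Z\otimes\Q_p$.
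\begin{enumerate}
\item[(i)] $s(A)=n\dim_{\Q_p}e(Z\otimes\Q_p)$.
\item[(ii)] $ee^{*}=0$.
\item[(iii)] If $e+e^{*}=1$, then $A_{\overline K}$ is isogenous to an abelian variety defined over $\fb$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertions are invariant under isogeny, so we may assume that $\cO_Z\subset\End(A)$. Then $e$ is an endomorphism of $X=A[p^{\infty}]$ that kills $X^{0}$. Hence the direct factor $eX$ is \'etale, and all its geometric points are defined over $\ks$. By Proposition \ref{global}, $(1-e)X$ has only finitely many $\ks$-points. Thus $s(A)$ is the height of $eX$, and (i) follows from \eqref{height}.

A polarization $\mu$ of $A$ induces an isogeny from $e^{*}X$ to the Cartier dual of $eX$, so $e^{*}X$ is of multiplicative type. Therefore $ee^{*}X$ is both \'etale and connected. This proves (ii).

If $e+e^{*}=1$, then $X^{0}=e^{*}X$ is of multiplicative type, so $\krn F^{h}=X^{0}[p^{h}]$ for every $h$. Write $p\,\cO_Z=\mathfrak a\mathfrak a^{*}$, where $\mathfrak a$ is supported on the primes at which $e^{*}$ is nonzero. Choose $h\geq1$ such that $\mathfrak a^{h}=\beta\cO_Z$ is principal. The unit $\varepsilon=\beta\beta^{*}/p^{h}$ is fixed by $*$. Replacing $(\beta,h)$ by $(\beta^{2}/\varepsilon,2h)$, we may assume that $\beta\beta^{*}=p^{h}$. Now $\krn\beta=X^{0}[p^{h}]=\krn F^{h}$, whence $\beta=\iota\circ F^{h}$ for an isomorphism $\iota\colon A^{(p^{h})}\to A$. Since
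\[
\beta^{\vee}\circ\mu\circ\beta=p^{h}\mu=(F^{h})^{\vee}\circ\mu^{(p^{h})}\circ F^{h},
\]
$\iota$ is an isomorphism of polarized abelian varieties. Thus the point of the coarse moduli scheme defined by $(A,\mu)$ is fixed by the $p^{h}$-power Frobenius map. It is therefore an $\fb$-point, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{kernel}, only \eqref{formula} remains to be proved, and we may assume that $G=A$ is a simple abelian variety. Then $A(K)_{\Q}$ is a vector space over $Z$, so $A(K)\otimes\Q_p$ is free over $Z\otimes\Q_p$. By Lemma \ref{num}(i),
\[
\delta(A)=\frac{\dim_{\Q_p}e_A(Z\otimes\Q_p)}{[Z:\Q]}\,\rk A(K)=\frac{s(A)}{2g}\,\rk A(K).\qedhere
\]
\end{proof}

\begin{corollary}\label{half}
Let $G$ be a commutative algebraic $K$-group and let $\Gamma\subset G(K)$ be a finitely generated subgroup. Then, for every $v$,
\[
\dim_{\Q_p}\lambda_{G,v}(\Gamma\otimes\Q_p)\geq\tfrac12\rk\Gamma.
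\]
Further, every point of $G(K)\cap\bigcap_{n}p^{n}G(\ks)$ has finite order.
\end{corollary}
\begin{proof}
Set $M=B(K)_{\Q}$, $L=\Gamma_{\Q}\cap M$ and $e=e_B$, and extend scalars along a field embedding $\Q_p\to\C$. By Theorem \ref{kernel}, the kernel of $\lambda_{G,v}$ on $\Gamma\otimes\Q_p$ has the same dimension as $L_{\C}\cap eM_{\C}$. The center of $\End(B)_{\Q}$ is a product of totally real fields and CM fields, so complex conjugation of the scalars carries $e$ to $e^{*}$. Hence $L_{\C}\cap eM_{\C}$ and $L_{\C}\cap e^{*}M_{\C}$ have the same dimension. Their intersection is zero by Lemma \ref{num}(ii), which proves the inequality. For the last assertion, apply the inequality to a cyclic group $\Gamma$ and use condition (iii) of Theorem \ref{kernel}.
\end{proof}

For abelian varieties, the last assertion is R\"ossler's theorem \cite{ros13}.

The next lemma will show that our examples have no isotrivial factors.

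\begin{lemma}\label{rigid}
Let $A$ be an abelian $K$-variety of dimension $g$ with an action of $\cO_E$, where $E$ is a number field of degree $g$ in which $p$ splits completely. If $A$ has an isotrivial factor, then $A_{\overline K}$ is defined over $\fb$.
\end{lemma}
\begin{proof}
Let $A'\neq0$ be the sum of the abelian subvarieties of $A_{\overline K}$ that are isogenous to varieties defined over $\fb$. It is stable under $\cO_E$, so $g$ divides $2\dim A'$. Hence $A_{\overline K}/A'$ is zero or has dimension $g/2$. In the second case Theorem \ref{known}(iii) applies to it. In both cases there exist an abelian variety $A_0$ over $\fb$ and an isogeny $f\colon A_{0,\overline K}\to A_{\overline K}$. Homomorphisms of abelian varieties are unchanged by an extension of algebraically closed fields. Thus, after modifying $A_0$ and $f$ by isogenies, we may assume that $\cO_E$ acts on $A_0$ and that $f$ is $\cO_E$-linear.

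It suffices to show that $\krn f$ is defined over $\fb$. This is clear for its reduced subgroup. Its identity component is a product of finite subgroups of the groups $A_0[\fp^{\infty}]^{0}_{\overline K}$. By \eqref{height}, these groups have height at most $2$. Hence each of them has dimension at most one or is of multiplicative type. In the first case its finite subgroups are Frobenius kernels, and in the second they correspond to quotients of the character group. In either case they are defined over $\fb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the notation of Lemma \ref{num} and suppose that $s(A)>0$. Then $e\neq0$, and Lemma \ref{num}(ii) shows that $Z$ is a CM field. Let $Z^{+}$ be its maximal totally real subfield. Since $A$ has no isotrivial factor, we have $n\geq2$ by Theorem \ref{known}(iii), and $e'=1-e-e^{*}$ is nonzero by Lemma \ref{num}(iii). The idempotent $e'$ lies in $Z^{+}\otimes\Q_p$, so $e'(Z\otimes\Q_p)$ has dimension at least $2$. By Lemma \ref{num}(i),
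\[
s(A)\geq n\geq2\quad\text{and}\quad 2g-2s(A)=n\dim_{\Q_p}e'(Z\otimes\Q_p)\geq4.
\]
We have shown that
\begin{equation}\label{bound}
s(A)=0\quad\text{or}\quad 2\leq s(A)\leq g-2.
\end{equation}
Assertions (i) and (ii) now follow from \eqref{formula}.

Next let $g=2d\geq4$. Choose a CM field $E$ of degree $2d$ in which $p$ splits completely, and two CM types of $E$ that differ at exactly one archimedean place. Let $A_1$ and $A_2$ be the reductions over $\fb$, at a fixed place of $\overline\Q$, of abelian varieties of these types with period lattice $\cO_E$. They are ordinary. Each has a polarization of degree prime to $p$ that induces complex conjugation on $E$. Indeed, by weak approximation, the element $\xi\in\cO_E$ in the Riemann form $\mathrm{Tr}_{E/\Q}(\xi x\overline y)$ can be chosen to be a unit at $p$.

Equip $A_0=A_1\times A_2$ with the product polarization and the diagonal action of $\cO_E$. Let $L=\bigoplus_{\fp\mid p}L_{\fp}$ be the Tate module of $A_0(\fb)\{p\}$. There are $d$ conjugate pairs $\{\fp,\overline\fp\}$. By the choice of the CM types, $L_{\fp}$ and $L_{\overline\fp}$ both have rank $1$ for one pair, and they have ranks $2$ and $0$ for the other $d-1$ pairs.

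Let $\mathcal M$ be the fine moduli scheme over $\fb$ of polarized abelian varieties with a compatible $\cO_E$-action and a sufficiently large level structure prime to $p$. By Serre--Tate theory \cite[Theorem 2.1]{katz}, the completion of $\mathcal M$ at $A_0$ classifies the symmetric bilinear maps $q\colon L\times L\to\widehat\G_m$ such that
\[
q(\alpha x,y)=q(x,\overline\alpha y)\qquad(\alpha\in\cO_E).
\]
Such a map amounts to one pairing $L_{\fp}\times L_{\overline\fp}\to\widehat\G_m$ for each conjugate pair. Hence this completion is a formal torus of dimension one, and $\mathcal M$ contains an integral curve through $A_0$. We descend the curve and its universal family to a finite field. Its generic point gives an abelian variety $A$ of dimension $g$ over a global field $K$.

If $A_{\overline K}$ were defined over $\fb$, then so would be its polarization, its endomorphisms and its level structure. This is impossible, since its moduli point is not closed. By Lemma \ref{rigid}, $A$ has no isotrivial factor. Further, the ranks of the $\fp$-components of the Lie algebra are constant along the curve. Therefore $A[\fp^{\infty}]$ is \'etale of height $2$ for $d-1$ primes $\fp$, and $s(A)\geq g-2$.

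The group $A(\overline K)$ has infinite rank \cite[Theorem 10.1]{fj}, so after a finite extension of $K$ we may assume that $\rk A(K)>0$. A nonzero proper $\cO_E$-stable abelian subvariety of $A$ would have dimension $g/2$, and would be an isotrivial factor by Theorem \ref{known}(iii). Hence $A$ is isogenous to a power $B^{k}$ of a simple abelian $K$-variety. By \eqref{bound} applied to $B$,
\[
0<g-2\leq s(A)=k\,s(B)\leq g-2k.
\]
Thus $k=1$ and $s(A)=g-2$. By \eqref{formula}, equality holds in (ii).
\end{proof}

\begin{example}\label{exa}
Let $p\equiv1\pmod5$, let $\zeta\in\F_p$ be a primitive fifth root of unity and let $\omega\in\Z_p$ be its Teichm\"uller lift. Consider the smooth projective curve of genus $4$
\[
C_t\colon\ y^{5}=x(x-1)(x-t),
\]
its Jacobian $J_t$ and its automorphism $\sigma(x,y)=(x,\zeta y)$. Choose a finite field $\F_q$ and $a\in\F_q\setminus\{0,1\}$ such that $J_a$ has the generic $p$-rank of the family. Only finitely many $a\in\fb$ are excluded. Set
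\[
K=\F_q(z),\qquad t=a-\frac{z^{5}}{a(a-1)},\qquad J=J_t,
\]
and let $v$ be the place $z=0$. The points
\[
Q_i=[(a,\zeta^{i}z)-(t,0)]=\sigma^{i}Q_0\in J(K)
\]
are nonzero and lie in the kernel of reduction $U^{1}$. We claim that $J$ has no isotrivial factor, that $Q_0,\dots,Q_3$ are linearly independent over $\Z$ and that
\begin{equation}\label{rel}
\sum_{i=0}^{3}(\omega^{i}-\omega^{4})\,Q_i=0\quad\text{in } U^{1}\subset J(\F_q(\!(z)\!)).
\end{equation}

Since $C_t/\langle\sigma\rangle=\mathbb P^{1}$, we have $1+\sigma+\dots+\sigma^{4}=0$ on $J$. Thus $\Z[\sigma]$ is the ring of integers of the fifth cyclotomic field, in which $p$ splits completely. If $J$ had an isotrivial factor, Lemma \ref{rigid} and Torelli's theorem would show that $(C_t)_{\overline K}$, and hence also $\sigma$, is defined over $\fb$. This is impossible, because the cross-ratio of the branch points $0,1,t,\infty$ is transcendental.

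Let $\mathcal J$ be the abelian $\cO_v$-scheme that extends $J$. Its two fibers have the same $p$-rank, so the identity component of $\mathcal J[p]$ has connected generic fiber. Hence the pro-$p$ group $U^{1}$ is torsion-free. Thus $Q_0$ has infinite order and generates a free $\Z[\sigma]$-module, which proves the independence.

Finally, the forms $dx/y^{2}$, $dx/y^{3}$, $dx/y^{4}$ and $x\,dx/y^{4}$ are a basis of the regular differentials on $C_t$. Hence $\zeta^{-1}$ is not an eigenvalue of $\sigma$ on $\Lie J$, and the idempotent $\varepsilon=\frac15\sum_{i=0}^{4}\omega^{i}\sigma^{i}$ kills $\Lie J$. It follows that $\varepsilon J[p^{\infty}]$ is \'etale, so $\varepsilon\in I_J$. Proposition \ref{local} gives $\varepsilon Q_0=0$. Since $Q_4=-(Q_0+\dots+Q_3)$, this is \eqref{rel}.
\end{example}

\section{The approximation theorem for torsors}

Let $A$ be an abelian $K$-variety and let $S\subset H(A^{\vee})$ be the inverse limit of the $p^{n}$-Selmer groups of $A^{\vee}$. It is a finitely generated $\Z_p$-module, and it lies in an exact sequence
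\begin{equation}\label{sel}
0\to A^{\vee}(K)\otimes\Z_p\to S\to T_p\Sha(A^{\vee})\to0.
\end{equation}
For a place $v$, let $S_v$ be the kernel of the localization map $S\to A^{\vee}(K_v)^{\wedge}$.

\begin{proposition}\label{strict}
The $\Z_p$-module $S_v$ is free of rank $\delta(A)+\tau(A)$.
\end{proposition}
\begin{proof}
By Lemma \ref{sep}, $S_v\subset N(A^{\vee})$. Hence $(S_v)_{\Q}\subset e_{A^{\vee}}S_{\Q}$ by Proposition \ref{global}, and Proposition \ref{local} gives the opposite inclusion. Since $A$ and $A^{\vee}$ are isogenous, $\delta(A^{\vee})=\delta(A)$. The value of the rank now follows from \eqref{sel} and Theorem \ref{main}. By \eqref{sel}, the torsion subgroup of $S$ is $A^{\vee}(K)\{p\}$. This group injects into the pro-$p$ Sylow subgroup of $A^{\vee}(K_v)$, so $S_v$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $M^{D}$ for the Pontryagin dual of $M$. Local duality \cite[Theorem III.7.8]{adt} identifies $H^{1}(K_w,A)\{p\}$ with $(A^{\vee}(K_w)^{\wedge})^{D}$ for every place $w$. By the main theorem of \cite{gat}, which does not require the finiteness of $\Sha$, the sequence
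\[
H^{1}(K,A)\{p\}\to\bigoplus_{w}H^{1}(K_w,A)\{p\}\to S^{D}\to0
\]
is exact, where the second map is dual to localization. Consequently, the cokernel in the theorem is the quotient of $S^{D}$ by the image of $H^{1}(K_v,A)\{p\}$. This quotient is $(S_v)^{D}$, and the first assertion follows from Proposition \ref{strict}.

If $\dim A\leq3$ and $A$ has no isotrivial factor, then $e_A=0$ and $e_{A^{\vee}}=0$, by Theorem \ref{main2}(i) and Lemma \ref{num}(i) applied to the simple factors. Hence $\delta(A)=\tau(A)=0$.
\end{proof}

\end{document}
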